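\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Dynamic Effects under Arbitrary Misclassification]{Identifying Dynamic Treatment Effects under Arbitrary Misclassification in Difference-in-Differences Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies difference-in-differences (DID) designs in which treatment status and adoption dates are recorded with error. The errors may run in either direction and may depend on the gains from treatment. When true dates fall in known windows and dynamic effects span $r$ unknown response profiles, we give a rank condition on ordinary DID estimands that is necessary and sufficient for separating the latent cohorts. It holds generically exactly when the recorded groups outnumber the profiles and the follow-up reaches an explicit threshold. If only dates are wrong, the event-study curve is then point identified, with no instrument, validation sample or bound on the share of misdated units. If status is also wrong, we give conditions that identify the sign and shape of every cohort's effect, and sharp bounds on the level of the curve. Under nondifferential dating errors, one linear relation among the cohorts' effect paths generically identifies all cohort effects and the whole misclassification matrix. Without such a relation, identification fails.
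\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{Keywords}: Difference-in-differences, staggered adoption, misclassification, point identification, blind deconvolution.

\noindent\textbf{JEL subject classification}: C14, C21, C23.}

\section{Introduction}

A difference-in-differences (DID) study needs two facts about each unit: whether it was treated, and when. Both are often in doubt. A reform may be dated by its proposal instead of its passage (Kresch, 2020), or by the first year in which it leaves a trace in the data (Bindler and Hjalmarsson, 2018). Units may respond before or after the official date, and those with the most to gain may respond first.

Denteh and K\'edagni (2022) show that, with two periods, errors related to the treatment effect can give the DID estimand the wrong sign. They bound the average treatment effect on the treated (ATT) using a limit on error rates or several data sources, and they leave staggered designs open. Behind their analysis lies the question whether the effect can be recovered when the errors are unrestricted and there is no instrument. With many periods this looks harder, since a slow response resembles a quick response by units that were treated later than the records say.

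This paper shows that the additional periods can supply the answer. Dating errors differ across recorded groups, while the possible shapes of the response are shared. If those shapes span a space of small dimension, the observed paths can be factored into a timing part and a response part. We determine exactly when the factorization is unique. There are three main results.

First, we allow arbitrary misclassification. Suppose there are $R$ recorded treated groups, the true dates in each group lie in a window of $d+1$ periods, and effects are combinations of $r$ unknown profiles. Theorem~\ref{th:main} gives a necessary and sufficient condition for recovering the contribution of each true cohort to each group's DID path. The condition involves only the ranks of two matrices of DID estimands. Under it, dating errors can be undone completely, and the event-study curve is point identified. Status errors in both directions leave one positive scale factor unknown, provided that each true date can be ruled out for some group. Sign reversal is then no longer a threat.

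Second, we find how much data this takes. By Theorem~\ref{th:length}, the condition holds generically if $R>r$ and each group is followed for at least
\[
r\Big(d+1+\Big\lceil \frac{rd}{R-r}\Big\rceil\Big)
\]
periods from the start of its window. Otherwise it never holds.

Third, we treat nondifferential errors with an unknown, full-rank misclassification matrix. Theorem~\ref{th:nd} shows that one linear relation among the cohorts' effect paths generically suffices to undo the dating errors. It identifies the effect of each cohort and the joint law of true dates and recorded groups. With status errors, the sharp identified set is described by a polytope.

The restriction to $r$ profiles is substantive. We show that without it the event-study coefficients can take any value. It contains the homogeneous event-study model as a special case with $r=1$, and it allows the size of the effect to vary freely across units. We also give a root-$N$ estimator for the first result, which is stable under small departures from the restriction.

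The closest work in econometrics restricts the errors. Negi and Negi (2025) obtain point identification in a two-period parametric model with one-sided errors and an exclusion restriction. Augustin, Gutknecht and Liu (2025) study staggered adoption. In their model, errors are confined to the period before recorded adoption. They recover the effect on true switchers by assuming homogeneous error probabilities and parallel trends for treated outcomes. We use none of these conditions, restrict effect heterogeneity instead, and recover the whole dynamic path. General results on misclassified regressors use an instrument or a second report (Mahajan, 2006; Lewbel, 2007; Hu, 2008), or an independent regression error (Chen, Hu and Lewbel, 2009). Our parameters are those of Callaway and Sant'Anna (2021) and Sun and Abraham (2021), defined at the true dates.

The factorization idea comes from blind channel identification in signal processing. The sufficiency argument in Theorem~\ref{th:main} and our estimator adapt the methods of Xu et al.\ (1995), Moulines et al.\ (1995), Abed-Meraim, Loubaton and Moulines (1997), and Gorokhov and Loubaton (1997). Hua and Wax (1996) give exact identifiability conditions for one input, and Deneire, de Carvalho and Slock (1998) study several inputs. We also use the theory of minimal polynomial bases (Forney, 1975; Van Dooren and Dopico, 2018). What we add is the causal identification result, with an exact converse and follow-up threshold for any $r$ in the present model, where no anticipation makes the inputs start from rest. Theorem~\ref{th:nd} covers cases in which those methods fail and has a different proof. We know of no counterpart to it.

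Section~\ref{s:frame} sets up the model and shows what misclassification does to the DID estimands. Section~\ref{s:id} contains the identification results, Section~\ref{s:ex} works through an example, and Section~\ref{s:con} concludes. Appendix~\ref{a:proofs} has the proofs, and Appendix~\ref{a:est} covers estimation.

\section{Analytical Framework}\label{s:frame}

Periods are $t=0,1,\dots$. A unit's true adoption date is $T^*\in\{1,2,\dots\}\cup\{\infty\}$, where $\infty$ means never treated. The potential outcomes $Y_t(h)$ under adoption at $h$ are integrable, and their support is unrestricted. We observe $Y_t=Y_t(T^*)$ and a label $G\in\{0,\dots,R\}$, with $w_g=\Pp(G=g)>0$.

Group $0$ contains the units recorded as never treated. Groups $1,\dots,R$ divide the other units by recorded date and, if desired, by data source or region. Recorded and true status are $D=\mathbf 1\{G\ne0\}$ and $D^*=\mathbf 1\{T^*<\infty\}$. We write $\pi=\Pp(D=1)$ and assume $\Pp(D^*=1)>0$.

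\begin{assumption}[No anticipation and parallel trends with the recorded groups]\label{as:pt}
$Y_t(h)=Y_t(\infty)$ for $t<h$. In each period in which group $g$ is observed,
\[
\E[Y_t(\infty)-Y_0(\infty)\mid G=g]=\E[Y_t(\infty)-Y_0(\infty)\mid G=0].
\]
\end{assumption}

As in Denteh and K\'edagni (2022), parallel trends is imposed on the recorded groups. Within a group, true timing may be related to untreated outcomes in any way. Anticipation of a recorded date is covered by letting $T^*$ be the date at which the response begins.

\begin{assumption}[Adoption windows]\label{as:win}
There are known integers $a_g\ge1$, $d\ge1$ and $L>d$ such that, for $g\ge1$, every unit of group $g$ has $T^*\in\{a_g,\dots,a_g+d,\infty\}$. Group $g$ is observed in periods $0,\dots,a_g+L-1$, and group $0$ is observed in all these periods. One of the following holds.
\begin{enumerate}
\item[(a)] Every unit of group $0$ has $T^*=\infty$.
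\item[(b)] All groups, including group $0$, have the same window, $a_g=a$.
\end{enumerate}
\end{assumption}

In case (a) the windows may be centered on the recorded dates. In case (b) the window is the whole rollout period, and any true date may receive any label. Neither case limits how often errors occur or how they depend on outcomes. If some groups are followed for longer, our positive results apply to their first $L$ periods in the window's time scale.

The parameters of interest are the cohort effects and the event-study curve,
\[
ATT_h(\ell)=\E[Y_{h+\ell}-Y_{h+\ell}(\infty)\mid T^*=h],\qquad
ATT(\ell)=\E[Y_{T^*+\ell}-Y_{T^*+\ell}(\infty)\mid D^*=1].
\]
For $0\le j\le d$, let $P_{gj}=\Pp(T^*=a_g+j\mid G=g)$. Define the \emph{contribution} of this cell by
\[
c_{gj}(\ell)=\E\big[\{Y_{a_g+j+\ell}-Y_{a_g+j+\ell}(\infty)\}\mathbf 1\{T^*=a_g+j\}\mid G=g\big],\qquad 0\le \ell<L-j .
\]
In case (a) we set $P_{0j}=0$ and $c_{0j}=0$. For $\ell<L-d$,
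\begin{equation}\label{eq:agg}
\Pp(T^*=h)\,ATT_h(\ell)=\sum_{(g,j):\,a_g+j=h}w_gc_{gj}(\ell),\qquad
\Pp(D^*=1)\,ATT(\ell)=\sum_{g,j}w_gc_{gj}(\ell)=:\Theta(\ell).
\end{equation}
A \emph{structure} is a joint law of $G$, $T^*$ and the potential outcomes. A quantity is identified if it takes the same value in all structures that satisfy the maintained assumptions and generate the observed distribution.

\subsection{The DID Estimands under Arbitrary Misclassification}

For $g\ge1$ and $0\le s<L$, the DID estimand is
\[
y_g(s)=\E[Y_{a_g+s}-Y_0\mid G=g]-\E[Y_{a_g+s}-Y_0\mid G=0].
\]
We call $x_{gj}=c_{gj}-c_{0j}$ the \emph{net contribution}. In case (a) it equals $c_{gj}$.

\begin{proposition}\label{pr:dec}
Under Assumptions \ref{as:pt} and \ref{as:win},
\begin{equation}\label{eq:dec}
y_g(s)=\sum_{j=0}^{\min(s,d)}x_{gj}(s-j).
\end{equation}
Conversely, take any probabilities $\tilde P_{gj}$ allowed by Assumption \ref{as:win}, and any array $\tilde c_{gj}(\ell)$ that vanishes where $\tilde P_{gj}=0$ and whose net version satisfies \eqref{eq:dec}. Then $(\tilde P,\tilde c)$ belongs to a structure that satisfies both assumptions and generates the observed distribution.
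\end{proposition}

Thus \eqref{eq:dec} exhausts what the data say about the contributions, and by itself it says little. Adding a constant to $c_{g1}(\ell)$ and subtracting it from $c_{g0}(\ell+1)$, for some $g\ge1$, leaves \eqref{eq:dec} unchanged. So $ATT(\ell)$ can be any real number, even if status is recorded correctly.

\subsection{The DID Estimands under Nondifferential Misclassification}

\begin{assumption}[Nondifferential misclassification]\label{as:nd}
Assumption \ref{as:win}(b) holds, each date in the window has positive probability, and $c_{gj}(\ell)=P_{gj}\tau_j(\ell)$, where $\tau_j=ATT_{a+j}$.
\end{assumption}

This says that, given the true date, the mean effect does not depend on the label. The net contribution is then $A_{gj}\tau_j$, where $A$ is the $R\times(d+1)$ matrix with entries $A_{gj}=P_{gj}-P_{0j}$. The assumption does not restore identification.

\begin{proposition}\label{pr:nd}
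Let Assumptions \ref{as:pt}--\ref{as:nd} hold, and fix $j<d$ and $k>0$. The observed distribution is also generated by a structure that satisfies these assumptions, has the same status error rates, and has
\[
\tilde\tau_j(\ell)=(1+k)\tau_j(\ell)-k\tau_{j+1}(\ell-1),\qquad\text{where }\tau_{j+1}(-1)=0.
\]
\end{proposition}

In particular, a nonzero impact effect of any cohort but the last cannot be bounded.

\section{Identifying the Treatment Effect Using Its Dynamics}\label{s:id}

Both negative results exploit the freedom to treat a delayed response as a new kind of response. The next assumption limits that freedom.

\begin{assumption}[$r$ response profiles]\label{as:rank}
There are unknown vectors $\beta(0),\dots,\beta(L-1)\in\R^r$ and $\kappa_{gj}\in\R^r$ such that $c_{gj}(\ell)=\kappa_{gj}^\top\beta(\ell)$ for all $g$, $j$ and $\ell<L-j$.
\end{assumption}

It holds whenever a unit's effect $\ell$ periods after adoption is $\kappa^\top\beta(\ell)$ for an integrable random vector $\kappa$. The vector $\kappa$ may depend in any way on the true date, the label and the untreated outcomes. Roy-type misclassification is therefore allowed. The profiles need not be smooth or monotone.

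\subsection{Arbitrary Misclassification}

Put $p_{gj}=\kappa_{gj}-\kappa_{0j}$, with $\kappa_{0j}=0$ in case (a). Let $p(z)$ be the $R\times r$ polynomial matrix whose row $g$ is $\sum_jp_{gj}^\top z^j$. Let $\beta(z)=\sum_\ell\beta(\ell)z^\ell$, and let $y(z)$ be the column with entries $\sum_sy_g(s)z^s$. Equation \eqref{eq:dec} becomes
\begin{equation}\label{eq:fac}
y(z)\equiv p(z)\beta(z)\pmod{z^L}.
\end{equation}
The left side is observed, and both factors on the right are unknown.

Let $H_m$ be the $R(m+1)\times L$ matrix whose rows are the DID paths delayed by $0,\dots,m$ periods. Its entry in row $(g,i)$ and column $s$ is $y_g(s-i)$, with $y_g(s)=0$ for $s<0$. Equation \eqref{eq:fac} implies $\rank H_m\le r(m+d+1)$, so Assumption \ref{as:rank} is testable. Identification requires this bound to be attained twice in a row:
\begin{equation}\label{eq:RC}\tag{RC}
\rank H_{n-1}=r(n+d)\quad\text{and}\quad\rank H_n=r(n+d+1)\qquad\text{for some }n\ge1 .
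\end{equation}

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:pt}, \ref{as:win} and \ref{as:rank} hold.
\begin{enumerate}
\item[(i)] If \eqref{eq:RC} holds, every net contribution $x_{gj}(\ell)$, $\ell<L-j$, is identified.
\item[(ii)] Suppose the matrix of the $x_{gj}(\ell)$, with rows $(g,j)$ and columns $\ell<L-d$, has rank $r$. If \eqref{eq:RC} fails, the array of net contributions is not identified.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) says only that none of the $r$ profiles is redundant. The bound on $\rank H_m$ also shows that two structures which generate the same data and satisfy \eqref{eq:RC} have the same $r$. With one profile, the condition has a simple form.

\begin{corollary}\label{co:one}
Let Assumptions \ref{as:pt}, \ref{as:win} and \ref{as:rank} hold with $r=1$, $\beta(0)\ne0$, $p\ne0$ and $L\ge2d+1$. The net contributions are identified if and only if the $R$ entries of $p(z)$ have no common complex root and at least one has degree $d$.
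\end{corollary}

A lag distribution shared by all groups is a common factor of these polynomials, and it cannot be told apart from the response. The same is true of an end of the window that no group uses. The corollary says that there is no other obstacle.

\begin{theorem}\label{th:length}
Let $L^*=r\big(d+1+\lceil rd/(R-r)\rceil\big)$ if $R>r$, and $L^*=\infty$ otherwise. If $L\ge L^*$, then \eqref{eq:RC} holds for all coefficients of $(p,\beta)$ outside a set of Lebesgue measure zero. If $L<L^*$, it holds for none.
\end{theorem}

For $r=1$ and $R\ge d+1$, it is enough to observe one period after the window closes. For two profiles, six groups and errors of at most one period in either direction, $L^*=8$. The groups need not have different recorded dates, so the theorem also covers a single reform observed in several regions or data sources.

To pass from net contributions to treatment effects, we use two further assumptions. The first is needed only when the comparison group is contaminated.

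\begin{assumption}[Excluded dates]\label{as:ex}
In case (b), $P_{gj}=0$ on a known set $Z$ of pairs $(g,j)$. The set contains a pair for every $j$, and it does not contain all $d+1$ pairs for any $g$.
\end{assumption}

For example, units recorded as adopting at the end of a long rollout may be known not to have adopted at its start.

\begin{assumption}[Status errors]\label{as:lam}
$\Pp(D^*=0\mid D=1)+\Pp(D^*=1\mid D=0)\le\lambda$ for a known $\lambda<1$.
\end{assumption}

This is the sensitivity assumption of Denteh and K\'edagni (2022). Here it does not restrict errors in dates. With $\lambda=0$, almost every treated unit may still be misdated.

\begin{corollary}\label{co:att}
Let Assumptions \ref{as:pt}, \ref{as:win}, \ref{as:rank} and \ref{as:ex} and condition \eqref{eq:RC} hold, and let $\ell$ range over $0,\dots,L-d-1$.
\begin{enumerate}
\item[(i)] $\Theta(\ell)$ and $\Pp(T^*=h)ATT_h(\ell)$ are identified. Hence the path of effects of each cohort with positive probability is identified up to a positive factor.
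\item[(ii)] Under Assumption \ref{as:lam}, the closure of the identified set for the curve $ATT(\cdot)$ is
\[
\{\Theta(\cdot)/\rho:\ \pi(1-\lambda)\le\rho\le\bar\rho\},
\]
where $\bar\rho=\pi$ in case (a) and $\bar\rho=\pi+(1-\pi)\lambda$ in case (b).
\item[(iii)] The curve is point identified if $\lambda=0$ or if $\Pp(D^*=1)$ is known.
\end{enumerate}
\end{corollary}

\subsection{Nondifferential Misclassification}

Under Assumption \ref{as:nd}, Assumption \ref{as:rank} says that $\tau_j(\ell)=\gamma_j^\top\beta(\ell)$ for some $\gamma_j\in\R^r$. The leading coefficient of $p(z)$ then has rank at most one, so \eqref{eq:RC} fails for $r\ge2$ (Lemma \ref{le:cop} below). A different argument, which uses the nondifferential form of the errors, covers every $r\le d$.

Write $\tau_j(z)=\gamma_j^\top\beta(z)$, and let $\beta_1(z),\dots,\beta_r(z)$ be the entries of $\beta(z)$. Polynomials are independent modulo $z^m$ if the vectors of their first $m$ coefficients are linearly independent.

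\begin{assumption}[Regularity]\label{as:reg}
\leavevmode
\begin{enumerate}
\item[(i)] $A$ has rank $d+1$, and $\tau_j(0)\ne0$ for all $j$.
\item[(ii)] Among any $r+1$ consecutive vectors $\gamma_j$, every $r$ are linearly independent.
\item[(iii)] The polynomials $z^i\beta_k$, $0\le i\le r$, $1\le k\le r$, are independent modulo $z^{L-d}$.
\item[(iv)] For $0\le j<d-r$, the polynomials $\beta_1,\dots,\beta_r,\ z\tau_{j+1},\dots,z^{d-j}\tau_d$ are independent modulo $z^{L-j-r}$.
\end{enumerate}
\end{assumption}

Part (i) says that the labels are informative about every true date. Parts (iii) and (iv) say that delayed profiles are not themselves profiles. They fail, for instance, when $r=2$ and the profiles are a constant and a linear trend. For $r=1$ and $L\ge d+2$, parts (ii)--(iv) follow from (i). We require this assumption of the true structure only, and not of its competitors.

\begin{theorem}\label{th:nd}
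Let Assumptions \ref{as:pt}--\ref{as:rank} hold with $r\le d$, and let the true structure satisfy Assumption \ref{as:reg}. Then the shapes $\bar\tau_j=\tau_j/\tau_j(0)$ and the numbers $\bar A_{gj}=A_{gj}\tau_j(0)$ are identified. With $\bar A_{0j}=0$, the identified set for $(P,\tau)$ consists of
\[
P_{gj}=u_j+b_j\bar A_{gj},\qquad \tau_j=\bar\tau_j/b_j,
\]
where $(u,b)$ ranges over the points with all $b_j\ne0$ in the polytope
\begin{equation}\label{eq:poly}
u_j+b_j\bar A_{gj}\ge0,\qquad \sum_j(u_j+b_j\bar A_{gj})\le1\qquad(0\le g\le R,\ 0\le j\le d).
\end{equation}
Assumption \ref{as:lam} adds the single constraint
\begin{equation}\label{eq:lam}
\sum_jb_j\sum_{g\ge1}w_g\bar A_{gj}\ge\pi(1-\lambda).
\end{equation}
If $\lambda=0$, then $P$ and all the $\tau_j$ are point identified.

If $L\ge d+r(r+1)$, parts (ii)--(iv) of Assumption \ref{as:reg} hold for all $(\gamma,\beta)$ outside a set of Lebesgue measure zero.
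\end{theorem}

For $r=d$, Assumption \ref{as:rank} asks only for one unknown linear relation among the $d+1$ cohort paths. For $r=d+1$ it is empty, and Proposition \ref{pr:nd} applies. The range $r\le d$ is therefore the largest possible. The number of periods needed after the rollout, $r^2+r-1$, does not grow with the number of cohorts. We do not claim that this number is minimal. With status errors, the sharp bounds on a cohort's effect follow from two linear programs, which minimize and maximize $b_j$.

\section{Numerical Illustration}\label{s:ex}

Take a clean comparison group and two treated groups of equal size. In each, half of the units adopt on the recorded date and half adopt one period earlier. Thus $d=1$, and $s=1$ is the recorded date. A unit's effect is $\kappa\beta(\ell)$ with $\beta=(4,2,1)$. Correctly dated units have $\kappa=2$. Early adopters have $\kappa=6$ in group 1 and $\kappa=8$ in group 2. All effects are positive, and the units that gain most are the misdated ones.

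The entries of $p(z)$ are $3+z$ and $4+z$. With $L=L^*=3$, the DID paths are $y_1=(12,10,5)$ and $y_2=(16,12,6)$. The matrix $H_0$ has rank $2$ and $H_1$ has rank $3$, so \eqref{eq:RC} holds. The only relation among the rows of $H_1$ is
\[
(4+z)\,y_1(z)-(3+z)\,y_2(z)\equiv0\pmod{z^3}.
\]
It reveals $p(z)$ up to scale, and division then gives $\beta$. The table reports exact population values.

\begin{center}
\begin{tabular}{lrr}
\toprule
 & $\ell=0$ & $\ell=1$\\
\midrule
True $ATT(\ell)$ & $18$ & $9$\\
Event study with the usual base period ($s=0$) & $-3$ & $-8.5$\\
Event study with a base period before the window & $11$ & $5.5$\\
Corollary \ref{co:att} with $\lambda=0$ & $18$ & $9$\\
\bottomrule
\end{tabular}
\end{center}

The usual event study has the wrong sign at both horizons. An earlier base period restores the sign here, but it misses almost two fifths of the effect.

\section{Conclusion}\label{s:con}

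Misclassification leaves dynamic effects unidentified under parallel trends alone. When effects span fewer profiles than there are recorded groups, even arbitrary errors in dates can generically be removed, using only group-by-period means. The rank condition says exactly when the latent cohorts can be separated. Errors in status are of a different kind. They leave a scale undetermined, for which we give sharp bounds.

The method requires known windows, and it loses precision as the rank condition approaches failure. Efficient estimation, and inference that stays accurate near that boundary, remain to be developed.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abed-Meraim, K., P. Loubaton, and E. Moulines (1997). A subspace algorithm for certain blind identification problems. \emph{IEEE Transactions on Information Theory} 43, 499--511.

Augustin, C., D. Gutknecht, and C. Liu (2025). Staggered adoption DiD designs with misclassification and anticipation. arXiv:2507.20415.

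Bindler, A. and R. Hjalmarsson (2018). How punishment severity affects jury verdicts: Evidence from two natural experiments. \emph{American Economic Journal: Economic Policy} 10(4), 36--78.

Callaway, B. and P. H. C. Sant'Anna (2021). Difference-in-differences with multiple time periods. \emph{Journal of Econometrics} 225, 200--230.

Chen, X., Y. Hu, and A. Lewbel (2009). Nonparametric identification and estimation of nonclassical errors-in-variables models without additional information. \emph{Statistica Sinica} 19, 949--968.

Deneire, L., E. de Carvalho, and D. T. M. Slock (1998). Identifiability conditions for blind and semi-blind multiuser multichannel identification. \emph{Ninth IEEE Workshop on Statistical Signal and Array Processing}.

Denteh, A. and D. K\'edagni (2022). Misclassification in difference-in-differences models. arXiv:2207.11890.

Forney, G. D. (1975). Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM Journal on Control} 13, 493--520.

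Gorokhov, A. and P. Loubaton (1997). Subspace-based techniques for blind separation of convolutive mixtures with temporally correlated sources. \emph{IEEE Transactions on Circuits and Systems I} 44, 813--820.

Hu, Y. (2008). Identification and estimation of nonlinear models with misclassification error using instrumental variables: A general solution. \emph{Journal of Econometrics} 144, 27--61.

Hua, Y. and M. Wax (1996). Strict identifiability of multiple FIR channels driven by an unknown arbitrary sequence. \emph{IEEE Transactions on Signal Processing} 44, 756--759.

Kresch, E. P. (2020). The buck stops where? Federalism, uncertainty, and investment in the Brazilian water and sanitation sector. \emph{American Economic Journal: Economic Policy} 12(3), 374--401.

Lewbel, A. (2007). Estimation of average treatment effects with misclassification. \emph{Econometrica} 75, 537--551.

Mahajan, A. (2006). Identification and estimation of regression models with misclassification. \emph{Econometrica} 74, 631--665.

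Moulines, E., P. Duhamel, J.-F. Cardoso, and S. Mayrargue (1995). Subspace methods for the blind identification of multichannel FIR filters. \emph{IEEE Transactions on Signal Processing} 43, 516--525.

Negi, A. and D. S. Negi (2025). Difference-in-differences with a misclassified treatment. \emph{Journal of Applied Econometrics} 40. arXiv:2208.02412.

Sun, L. and S. Abraham (2021). Estimating dynamic treatment effects in event studies with heterogeneous treatment effects. \emph{Journal of Econometrics} 225, 175--199.

Van Dooren, P. and F. M. Dopico (2018). Robustness and perturbations of minimal bases. \emph{Linear Algebra and its Applications} 542, 246--281.

Xu, G., H. Liu, L. Tong, and T. Kailath (1995). A least-squares approach to blind channel identification. \emph{IEEE Transactions on Signal Processing} 43, 2982--2993.
\par}

\appendix

\section{Proofs of the Main Results}\label{a:proofs}

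\subsection{Proof of Proposition \ref{pr:dec}}
Since $Y_0=Y_0(\infty)$,
\[
\E[Y_t-Y_0\mid G=g]=\E[Y_t(\infty)-Y_0(\infty)\mid G=g]+\E[Y_t-Y_t(\infty)\mid G=g].
\]
By no anticipation, the last term is $0$ for $t<a_g$ and equals $\sum_{j\le\min(s,d)}c_{gj}(s-j)$ for $t=a_g+s$. For group $0$ in case (a) it is always $0$. Subtracting the equation for group $0$ and using parallel trends gives \eqref{eq:dec}.

For the converse, keep the observed variables. Given them, draw $\tilde T$ equal to $a_G+j$ with probability $\tilde P_{Gj}$, and equal to $\infty$ otherwise. Define
\[
\tilde Y_t(\infty)=Y_t-\tilde c_{Gj}(t-\tilde T)/\tilde P_{Gj}\quad\text{if }\tilde T=a_G+j\le t,
\]
and $\tilde Y_t(\infty)=Y_t$ if $\tilde T>t$. Put $\tilde Y_t(h)=Y_t$ for $h=\tilde T$, and $\tilde Y_t(h)=\tilde Y_t(\infty)$ for other $h$. This structure reproduces the data, has no anticipation, and has contributions $\tilde c$. The mean of $\tilde Y_t(\infty)-\tilde Y_0(\infty)$ in group $g$ minus that in group $0$ is $y_g(s)-\sum_j\tilde x_{gj}(s-j)=0$ at $t=a_g+s$. Before $a_g$ it is the same as in the true structure, so it is also $0$. \qed

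\subsection{Proof of Proposition \ref{pr:nd}}
For every $g$, set $\tilde P_{gj}=P_{gj}/(1+k)$ and $\tilde P_{g,j+1}=P_{g,j+1}+kP_{gj}/(1+k)$. Replace $\tau_j$ by $\tilde\tau_j$ and leave everything else unchanged. The new probabilities are nonnegative and have the same sum in each group. Moreover,
\[
\tilde P_{gj}\tilde\tau_j(\ell)+\tilde P_{g,j+1}\tau_{j+1}(\ell-1)=P_{gj}\tau_j(\ell)+P_{g,j+1}\tau_{j+1}(\ell-1).
\]
So \eqref{eq:dec} still holds, and Proposition \ref{pr:dec} applies. \qed

\subsection{A lemma on polynomial matrices}
From now on, $\equiv$ means equality modulo $z^L$ unless another modulus is stated. Let $\mathcal P_m^k$ be the space of rows of $k$ real polynomials of degree at most $m$. Write $p(z)=\sum_{j\le d}p_jz^j$, and define
\[
S_m:\mathcal P_m^R\to\mathcal P_{m+d}^r,\quad q\mapsto qp,\qquad\qquad
B_m:\mathcal P_m^r\to\R^L,\quad u\mapsto u\beta\bmod z^L .
\]
We identify $H_m$ with the map $q\mapsto qy\bmod z^L$, so that $H_m=B_{m+d}\circ S_m$. Since $\dim\mathcal P^r_{m+d}=r(m+d+1)$, and $B_{m-1}$ is a restriction of $B_m$,
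\begin{equation}\label{eq:equiv}
\text{\eqref{eq:RC} holds at }n\iff S_{n-1}\text{ and }S_n\text{ are onto, and }B_{n+d}\text{ is injective}.
\end{equation}

We use the following result of Forney (1975). Suppose $p$ has rank $r$ over the field $\R(z)$ of rational functions. Then there are polynomial rows $q_1,\dots,q_{R-r}$, independent over $\R(z)$ and of degrees $n_1,\dots,n_{R-r}$, with two properties. The polynomial rows $q$ with $qp=0$ are exactly the sums $\sum f_iq_i$ with polynomial $f_i$. Such a sum has degree $\max_i(\deg f_i+n_i)$. Let $\cN$ be the matrix with rows $q_i$, and let $\nu=\max_in_i$.

Call $p$ \emph{coprime} if $p_d$ has rank $r$ and $p(\zeta)$ has rank $r$ for every $\zeta\in\mathbb C$. The next lemma is known (see Van Dooren and Dopico, 2018). We prove it for completeness.

\begin{lemma}\label{le:cop}
$S_m$ is onto for some $m$ if and only if $p$ is coprime. In that case:
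\begin{enumerate}
\item[(i)] $Qp=I$ for some polynomial matrix $Q$;
\item[(ii)] $R>r$, $\sum_in_i=rd$, and $S_m$ is onto if and only if $m\ge\nu-1$;
\item[(iii)] $\cN(0)$ has rank $R-r$;
\item[(iv)] every polynomial column $v$ of degree at most $d$ with $\cN v=0$ is a constant combination of the columns of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S_m$ is onto, there are $Q$ and $Q_1$ of degree at most $m$ with $Qp=I$ and $Q_1p=z^{m+d}I$. The first identity shows that $p(\zeta)$ always has rank $r$. The top coefficient of the second shows that $p_d$ has rank $r$.

Conversely, let $p$ be coprime. Its $r\times r$ minors have no common root, so a polynomial combination of them equals $1$. The same combination of adjugate matrices gives (i). Let $F$ be a left inverse of $p_d$, so that $Fp$ equals $z^dI$ plus lower terms. By division, any $u\in\mathcal P^r_{m+d}$ can be written as $u=fFp+u_0$ with $\deg f\le m$ and $\deg u_0<d$. Then $u=(fF+u_0Q)p$, so $S_m$ is onto for large $m$.

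By Forney's result, $\dim\ker S_m=\sum_i(m+1-n_i)_+$. Hence
\[
\rank S_m=r(m+1)+\sum_in_i-\sum_i(n_i-m-1)_+ .
\]
Taking $m$ large gives $\sum_in_i=rd>0$, and (ii) follows.

If $e\cN(0)=0$ for a constant row $e$, then $e\cN/z$ is a polynomial row that annihilates $p$. It therefore equals $f\cN$ for a polynomial row $f$. So $e=zf$, which forces $e=0$. This proves (iii).

If $\cN v=0$, then $v=pf$ for a rational column $f$, and $f=Qv$ is polynomial. As $p_d$ has rank $r$, we have $\deg v=d+\deg f$. So $f$ is constant, which proves (iv).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Call $(\tilde p,\tilde\beta)$ a \emph{representation} if $\tilde p$ is $R\times r$ of degree at most $d$ and $y\equiv\tilde p\tilde\beta$. Every structure that satisfies the assumptions and generates the data gives a representation. Conversely, every representation arises from such a structure. To see this, apply Proposition \ref{pr:dec} with $\tilde c_{0j}=0$, and with $\tilde c_{gj}=\tilde p_{gj}^\top\tilde\beta$ and $\tilde P_{gj}>0$ for $g\ge1$.

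\medskip\noindent\emph{Part (i).} Let \eqref{eq:RC} hold at $n$. The matrices $H_m$ depend only on $y$, so \eqref{eq:equiv} applies both to $(p,\beta)$ and to any other representation $(\tilde p,\tilde\beta)$. Thus $p$ is coprime, $\nu\le n$, and $\ker S_n=\ker H_n=\ker\tilde S_n$. The rows of $\cN$ lie in this kernel, so $\cN\tilde p=0$. By Lemma \ref{le:cop}(iv), $\tilde p=pM$ for a constant matrix $M$. Then $\beta\equiv Qy\equiv M\tilde\beta$, and $\tilde p_j\tilde\beta(\ell)=p_j\beta(\ell)$ for all $j$ and $\ell$.

\medskip\noindent\emph{Part (ii).} Let $\mathbf P$ be the $R(d+1)\times r$ matrix that stacks $p_0,\dots,p_d$, and let $\mathbf B$ have columns $\beta(\ell)$, $\ell<L-d$. By hypothesis, $\mathbf P\mathbf B$ has rank $r$. If another representation has the same net contributions, then $\tilde{\mathbf P}\tilde{\mathbf B}=\mathbf P\mathbf B$, so $\tilde{\mathbf P}$ and $\mathbf P$ have the same column space. Therefore
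\begin{equation}\label{eq:same}
\text{equal net contributions imply }\tilde p=pM\text{ for a constant matrix }M.
\end{equation}
We construct a representation with different net contributions in each of three cases.

\smallskip\noindent\emph{Case 1: $p$ has rank less than $r$ over $\R(z)$.} There is a polynomial column $v$ with $pv=0$. After dividing by a power of $z$, we may assume $v(0)\ne0$. Then $(p,\beta+v)$ is a representation. Its net contributions at $\ell=0$ differ from the true ones by $\mathbf Pv(0)\ne0$.

\smallskip\noindent\emph{Case 2: $p$ has rank $r$ over $\R(z)$ but is not coprime.} We find a nonconstant real rational matrix $U$ such that $pU$ is a polynomial of degree at most $d$ and $U^{-1}$ has no pole at $0$.
\begin{itemize}
\item If $p_dv=0$ for a real unit vector $v$, take $U=I+zvv^\top$.
\item If $p(0)v=0$ for a real unit vector $v$, take $U=I+vv^\top/z$. Its inverse is $I-vv^\top/(1+z)$.
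\item If $p(\zeta)v=0$ with $\zeta\ne0$ and $0\ne v\in\mathbb C^r$, take
\[
U=I+\eta\Big(\frac{v\bar v^\top}{z-\zeta}+\frac{\bar vv^\top}{z-\bar\zeta}\Big),
\]
with $\eta>0$ so small that $U(0)$ is invertible. Here $pv/(z-\zeta)$ is a polynomial, and $U$ is nonconstant because its trace is.
\end{itemize}
Expand $U^{-1}\beta$ as a power series and truncate it. Then $(pU,U^{-1}\beta)$ is a representation. If it had the same net contributions, \eqref{eq:same} would give $pU=pM$. As $p$ has rank $r$, this would mean $U=M$, a contradiction.

\smallskip\noindent\emph{Case 3: $p$ is coprime.} Here $\nu\ge1$, and $S_{\nu-1}$ and $S_\nu$ are onto. Since \eqref{eq:RC} fails at $n=\nu$, there is a nonzero $u\in\mathcal P^r_{\nu+d}$ with $u\beta\equiv0$. Choose $q\in\mathcal P_\nu^R$ with $qp=u$, so that $qy\equiv0$. Form $\cN_\eta$ by adding $\eta q$ to a row of $\cN$ of degree $\nu$. Then $\cN_\eta y\equiv0$, while $\cN_\eta p\ne0$ for $\eta\ne0$.

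Consider the linear map $v\mapsto\cN_\eta v$ on polynomial columns of degree at most $d$. Its domain has dimension $R(d+1)$. Entry $i$ of the image has degree at most $n_i+d$, so the target has dimension
\[
\sum_i(n_i+d+1)=rd+(R-r)(d+1)=R(d+1)-r .
\]
At $\eta=0$ the kernel has dimension $r$ by Lemma \ref{le:cop}(iv), so the map is onto. For small $\eta$ it is still onto. Its kernel then has a basis given by the columns of a matrix $p_\eta$, with $p_\eta\to p$ as $\eta\to0$.

Fix a small $\eta\ne0$ for which $p_\eta(0)$ has rank $r$ and $\cN_\eta(0)$ has rank $R-r$. The range of $p_\eta(0)$ then equals the kernel of $\cN_\eta(0)$. We build $\beta_\eta$ with $y\equiv p_\eta\beta_\eta$, one coefficient at a time, starting from $\beta_\eta=0$. Suppose $y-p_\eta\beta_\eta$ equals $ez^s$ plus higher terms, with $s<L$. Applying $\cN_\eta$ gives $\cN_\eta(0)e=0$, so $e=p_\eta(0)b$ for some $b$. Adding $bz^s$ to $\beta_\eta$ removes this term.

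Thus $(p_\eta,\beta_\eta)$ is a representation. If it had the same net contributions, then $p_\eta=pM$ by \eqref{eq:same}, with $M$ invertible because $p_\eta(0)$ has rank $r$. This would give $\cN_\eta p=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{co:one}}
The stated condition says that $p$ is coprime. If it holds, then $\nu\le d$ by Lemma \ref{le:cop}(ii), so $\nu+d<L$. Since $\beta(0)\ne0$, the map $B_{\nu+d}$ is injective, and \eqref{eq:RC} holds at $n=\nu$. If it fails, no $S_m$ is onto and \eqref{eq:RC} fails. Theorem \ref{th:main}(ii) then applies, because $p\ne0$ and $\beta(0)\ne0$. \qed

\subsection{Proof of Theorem \ref{th:length}}
If \eqref{eq:RC} holds at $n$, counting the rows of $H_{n-1}$ gives $Rn\ge r(n+d)$. Counting the columns of $H_n$ gives $L\ge r(n+d+1)$. Hence $R>r$, $n\ge rd/(R-r)$ and $L\ge L^*$.

Now let $L\ge L^*$ and $n=\lceil rd/(R-r)\rceil$. The ranks in \eqref{eq:RC} are the largest possible. So the condition holds whenever two suitable minors, which are polynomials in $(p,\beta)$, are nonzero. It is therefore enough to give one example. Taking $\beta_k=z^{(k-1)(n+d+1)}$ makes $B_{n+d}$ injective. It remains to find $p$ with $S_{n-1}$ onto, since $S_n$ is then onto by Lemma \ref{le:cop}.

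Let $e_1,\dots,e_r$ be the unit rows. The target of $S_{n-1}$ has the basis $z^ie_k$, $0\le i<n+d$. List these monomials by block $k$, and within a block by exponent $i$. Cut the list into consecutive runs of length $n$, the last of which may be shorter. There are at most $R$ runs, and each meets at most two blocks. Give each run one row of $p$:
\begin{itemize}
\item a full run inside block $k$ that starts at $z^me_k$, where necessarily $m\le d$, gets $z^me_k$;
\item a run that meets blocks $k$ and $k+1$ gets $z^de_k+e_{k+1}$;
\item a short last run gets $z^de_r$.
\end{itemize}
Any remaining rows are zero. The image of $S_{n-1}$ is spanned by the multiples of these rows by $z^i$, $0\le i<n$.

Each monomial can be matched to a different multiple that contains it. This is clear for runs of the first and third kinds. For a run of the second kind with $m$ monomials in block $k$, match those to $i=n-m,\dots,n-1$, and match the rest to $i=0,\dots,n-m-1$.

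Regard the monomials as vertices and the two-term multiples as edges. A vertex has at most one edge to the next block and one to the previous block, so the components are paths. A path has fewer edges than vertices, so one of its vertices is matched to a one-term multiple. That vertex lies in the image, and the edges then put the whole path in the image. Hence $S_{n-1}$ is onto. \qed

\subsection{Proof of Corollary \ref{co:att}}
In case (a), $c_{gj}=x_{gj}$. In case (b), choose for each $j$ a pair $(g,j)\in Z$. Then $c_{gj}=0$, so $c_{0j}=-x_{gj}$, where $x_{0j}=0$. In both cases Theorem \ref{th:main} identifies all contributions, and (i) follows from \eqref{eq:agg}.

Let $\alpha_1=\Pp(D^*=0\mid D=1)$ and $\alpha_0=\Pp(D^*=1\mid D=0)$. Then
\[
\rho=\Pp(D^*=1)=\pi(1-\alpha_1)+(1-\pi)\alpha_0 ,
\]
which lies in the stated interval. This gives (iii), and also (ii) when $\lambda=0$.

Let $\lambda>0$. Every interior value of $\rho$ arises from some $\alpha_0+\alpha_1\le\lambda$, with $\alpha_0=0$ in case (a) and $\alpha_0>0$ in case (b). Spread probability $1-\alpha_1$ evenly over the dates that are not excluded in each group $g\ge1$. Do the same with $\alpha_0$ in group $0$. Keep the true contributions. Proposition \ref{pr:dec} gives a structure that satisfies all the assumptions, generates the data, and has this $\rho$. \qed

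\subsection{Proof of Theorem \ref{th:nd}}
Consider another structure that satisfies Assumptions \ref{as:pt}--\ref{as:rank} and generates the data. Denote its matrix by $\tilde A$ and its cohort paths by $\tilde\tau_j=\tilde\gamma_j^\top\tilde\beta$. For every $g\ge1$,
\begin{equation}\label{eq:two}
y_g\equiv\sum_jA_{gj}z^j\tau_j\equiv\sum_j\tilde A_{gj}z^j\tilde\tau_j .
\end{equation}

\smallskip\noindent\emph{Step 1: the two sets of paths are related by a triangular matrix.} The lowest term of $z^j\tau_j$ has degree $j$, so these $d+1$ polynomials are independent modulo $z^L$. As $A$ has rank $d+1$, they form a basis of the span of the $y_g$. The $d+1$ polynomials $z^j\tilde\tau_j$ span a space that contains it, so they form another basis. Thus $z^j\tilde\tau_j\equiv\sum_kC_{jk}z^k\tau_k$ with $C$ invertible. Comparing lowest terms gives $C_{jk}=0$ for $k<j$. Hence $C_{jj}\ne0$, and
\begin{equation}\label{eq:tri}
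\tilde\tau_j\equiv\sum_{i=0}^{d-j}C_{j,j+i}\,z^i\tau_{j+i}\pmod{z^{L-j}}.
\end{equation}
We show that $C$ is diagonal.

\smallskip\noindent\emph{Step 2: the last $r+1$ rows.} The $r+1$ vectors $\tilde\gamma_{d-r},\dots,\tilde\gamma_d$ lie in $\R^r$. So $\sum_{j=d-r}^de_j\tilde\tau_j=0$ for some $e\ne0$. By \eqref{eq:tri},
\[
\sum_{i=0}^rz^i\Big(\sum_{j=d-r}^{d-i}e_jC_{j,j+i}\gamma_{j+i}\Big)^{\!\top}\beta\equiv0\pmod{z^{L-d}} .
\]
By Assumption \ref{as:reg}(iii), each inner sum is zero. For $i=0$, this is a nontrivial relation among $r+1$ vectors of which any $r$ are independent. So every $e_j$ is nonzero. For $i\ge1$, the sum involves at most $r$ of those vectors, so all its coefficients vanish. Hence $C_{j,j+i}=0$ for $j\ge d-r$ and $i\ge1$.

\smallskip\noindent\emph{Step 3: backward induction.} Let $j<d-r$, and suppose that rows $j+1,\dots,d$ of $C$ have no off-diagonal entries. Again $\sum_{k=j}^{j+r}e_k\tilde\tau_k=0$ for some $e\ne0$. By \eqref{eq:tri},
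\[
\Big(\sum_{k=j}^{j+r}e_kC_{kk}\gamma_k\Big)^{\!\top}\beta+e_j\sum_{i=1}^{d-j}C_{j,j+i}\,z^i\tau_{j+i}\equiv0\pmod{z^{L-j-r}} .
\]
By Assumption \ref{as:reg}(iv), the vector in parentheses is zero and $e_jC_{j,j+i}=0$ for all $i\ge1$. By Assumption \ref{as:reg}(ii), the first of these facts forces $e_j\ne0$. So row $j$ has no off-diagonal entries either.

Therefore $\tilde\tau_j(\ell)=C_{jj}\tau_j(\ell)$ for $\ell<L-j$, and \eqref{eq:two} gives $\tilde A_{gj}=A_{gj}/C_{jj}$. This identifies $\bar\tau_j$ and $\bar A$.

\smallskip\noindent\emph{Step 4: the identified set.} Any structure that generates the data has the stated form, with $u_j=P_{0j}$ and $b_j=1/\tau_j(0)$. Its probabilities must satisfy \eqref{eq:poly}.

Conversely, take a point of \eqref{eq:poly} with all $b_j\ne0$. It defines probabilities $P_{gj}$ and paths $\tau_j$ that satisfy Assumption \ref{as:rank}, with net contributions $\bar A_{gj}\bar\tau_j$. Each cohort has positive probability, because $P_{gj}$ is nonnegative and not constant in $g$. Proposition \ref{pr:dec} supplies the structure.

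The sum of the two status error rates is
\[
1-\sum_{g\ge1}\frac{w_g}{\pi}\sum_jP_{gj}+\sum_jP_{0j}=1-\frac1\pi\sum_jb_j\sum_{g\ge1}w_g\bar A_{gj},
\]
which gives \eqref{eq:lam}. If $\lambda=0$, both rates vanish. Then $u=0$ and $\sum_j\bar A_{gj}b_j=1$ for all $g\ge1$. This determines $b$, because $\bar A$ has full column rank.

\smallskip\noindent\emph{Step 5: genericity.} Each of the finitely many requirements in Assumption \ref{as:reg}(ii)--(iv) says that some minor, a polynomial in $(\gamma,\beta)$, is nonzero. It suffices to satisfy each one separately.

For (ii), take $\gamma_j=(1,j,\dots,j^{r-1})^\top$. For (iii), take $\beta_k=z^{(k-1)(r+1)}$ and use $L-d\ge r(r+1)$. For (iv), take $\beta_k=z^{k-1}$ and let every $\gamma_j$ be the last unit vector. The listed polynomials are then $1,z,\dots,z^{d-j+r-1}$. They are independent modulo $z^{L-j-r}$, because $L\ge d+r(r+1)\ge d+2r$. \qed

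\section{Estimation}\label{a:est}

The proof of Theorem \ref{th:main}(i) gives an estimator that needs no numerical search. Fix $n$ for which \eqref{eq:RC} holds. Given an estimate $\hat y$ of the DID paths, form $\hat H_n$ and proceed as follows.
\begin{enumerate}
\item Take orthonormal eigenvectors of $\hat H_n\hat H_n^\top$ for its $R(n+1)-r(n+d+1)$ smallest eigenvalues. Read them as rows $\hat q_i\in\mathcal P_n^R$.
\item On polynomial columns $v$ of degree at most $d$, form the quadratic form $\sum_i\|\hat q_iv\|^2$, using the Euclidean norm of the coefficients. Let the columns of $\hat p$ be eigenvectors for its $r$ smallest eigenvalues.
\item Fit $\hat y\equiv\hat p\hat\beta$ by least squares, and set $\hat x_{gj}(\ell)=\hat p_{gj}^\top\hat\beta(\ell)$.
\end{enumerate}
Write $\hat x=\Psi(\hat y)$. Estimates of $\Theta$ follow from \eqref{eq:agg} and the sample shares of the groups.

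\begin{proposition}\label{pr:est}
Let Assumptions \ref{as:pt}, \ref{as:win} and \ref{as:rank} hold, and let \eqref{eq:RC} hold at $n$. Then $\Psi$ is smooth near $y$, and $\Psi(y)=x$. Consequently:
\begin{enumerate}
\item[(i)] In a random sample of $N$ units with finite second moments, $\sqrt N(\hat x-x)$ is asymptotically normal. Under Assumption \ref{as:ex}, so is $\sqrt N(\hat\Theta-\Theta)$.
\item[(ii)] There is a constant $K$, depending on $x$, with the following property. If an array $x^1$ is close enough to $x$ and $y^1$ is its image under \eqref{eq:dec}, then $\|\Psi(y^1)-x^1\|\le K\|x^1-x\|$, whether or not $x^1$ satisfies Assumption \ref{as:rank}.
\end{enumerate}
\end{proposition}

\begin{proof}
At $y$, the eigenvalues selected in step 1 are zero and the others are positive. The projection on the selected eigenspace is therefore smooth near $y$. The quadratic form in step 2 depends only on this projection.

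At $y$, the form vanishes exactly on the columns annihilated by $\ker H_n=\ker S_n$. By Lemma \ref{le:cop}(iv), these are the span of the columns of $p$. So the second eigenspace is also separated from the rest of the spectrum, and it has a smooth local basis.

The least squares problem has full rank at $y$ by Lemma \ref{le:cop}(i), and hence also nearby. The products in step 3 do not depend on the choice of basis. Thus $\Psi$ is smooth near $y$ and $\Psi(y)=x$.

Part (i) follows from the central limit theorem and the delta method. Part (ii) holds because $\Psi$ is locally Lipschitz and \eqref{eq:dec} is linear.
\end{proof}

\end{document}
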